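\documentclass[aps,manuscript]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\begin{document}

\title{Limits of the mean energy approach to the thermodynamics of a subensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a system coupled to a thermal bath can be defined as the average of the system Hamiltonian (approach I) or derived from the ratio of the overall and bath partition functions (approach II). For harmonic systems, approach I gives a positive specific heat that obeys the third law. Here the two approaches are compared for arbitrary system potentials. For quantum particles it is proved that any interaction with the bath, however weak, makes the specific heat of approach I unbounded from below and leaves its heat without an integrating factor. For a Brownian particle in an Ohmic bath with a smooth monotonic cutoff, the infimum of this specific heat over all potentials is shown to behave as $-k_B(D_*/4k_BT)^2$ for $T\to0$. Here $D_*$ is the zero-temperature difference between the two energies of the free particle. It tends to $\hbar\gamma/2\pi$ for damping rate $\gamma$ and a large cutoff. In classical mechanics, the lowest specific heat of each approach and the condition for their agreement are found exactly.
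\end{abstract}
\maketitle

\section{Introduction}

Suppose that a system and a bath are together in canonical equilibrium. If their interaction is negligible, the energy, heat and specific heat of the system are unambiguous. Otherwise one has to decide which part of the energy belongs to the system, and one may ask which choice leads to a usable thermodynamics.

Two choices are common. Approach I takes the average of the system Hamiltonian $H_S$. Approach II differentiates the logarithm of $Z/Z_B$, the ratio of the overall and bath partition functions \cite{FLO85}. The results differ for the damped quantum oscillator and the damped free particle \cite{HI06,HIT08}. Gelin and Thoss \cite{GT} argued from examples that they also differ classically, if the coupling is nonlinear or the system has several particles. They concluded that approach I is superior.

Approach II has since been developed systematically \cite{Sei16,TH20}, but its specific heat can be negative \cite{HIT08,IHT09}. The specific heat of approach I is positive, and vanishes at $T=0$, for the damped free particle \cite{HIT08}, the oscillator \cite{HI06} and networks of oscillators \cite{HCSH18}. Xuereb and de Oliveira Junior \cite{XO26} recently expressed its sign through energy covariances. They found negative values for coupled spins, and again positive values for oscillators. The heat of approach I is known to violate the Clausius relation for the damped oscillator \cite{NA02,HB08,HSAL11}, and related difficulties occur for a quantum dot \cite{EOG15}. These results leave open which couplings produce such defects and how large the defects can be.

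We answer both questions by fixing the bath and the coupling and letting the system potential $V$ vary. Our findings are the following.

(i) For quantum particles, the specific heat $C_\I$ of approach I is bounded from below, over all potentials and temperatures, if and only if the system and the bath do not interact. If they do interact, then near every temperature outside a discrete set the heat of approach I has no integrating factor and violates Kelvin's principle (Sec.~\ref{sec:quantum}).

(ii) For a Brownian particle in an Ohmic bath with a smooth monotonic cutoff, the size of the anomaly is given by
\begin{equation}
\lim_{T\to0}\,k_BT^2\inf_V C_\I(T)=-\frac{D_*^2}{16},\qquad
D_*=\frac{\hbar}{2\pi}\int_0^\infty\frac{-\nu\hat\gamma'(\nu)}{\nu+\hat\gamma(\nu)}\,d\nu ,
\label{main}
\end{equation}
where $\hat\gamma$ is the Laplace transform of the damping kernel. This is our main result. It follows from two-sided bounds at finite temperature (Sec.~\ref{sec:brown}). We also give a fixed system for which $C_\I$ tends to a negative constant as $T\to0$.

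(iii) In classical mechanics, the lowest specific heat of each approach and the condition for their agreement are obtained in closed form (Sec.~\ref{sec:classical}). For the dumbbell model of Ref.~\cite{GT} with an anharmonic bond, $C_\I$ is unbounded from below at every temperature, while the specific heat of approach II is at least $k_B$.

\section{Thermodynamics of a reduced canonical ensemble}

\subsection{General expressions}

We put $\hbar=k_B=1$ and $\beta=1/T$. The overall Hamiltonian is $H=H_S+H_R$, where $H_R=H_B+H_{SB}$ contains the bath and the coupling. Both approaches are generated by
\begin{equation}
Z_S(a,b)=\frac{\Tr\exp(-aH_S-bH_R)}{\Tr_B\exp(-bH_B)},\qquad \Phi=\ln Z_S .
\end{equation}
Subscripts of $\Phi$ denote derivatives, evaluated at $a=b=\beta$. The two energies and their difference are
\begin{equation}
E_\I=\langle H_S\rangle=-\Phi_a,\qquad E_\II=-\Phi_a-\Phi_b,\qquad
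D\equiv E_\II-E_\I=\langle H_R\rangle-\langle H_B\rangle_B ,
\end{equation}
where $\langle\cdots\rangle_B$ refers to the isolated bath. The specific heats are $C_\II=dE_\II/dT$ and
\begin{equation}
C_\I=dE_\I/dT=\beta^2(\Phi_{aa}+\Phi_{ab}).
\label{CI}
\end{equation}
The entropy of approach II is $S=\Phi+\beta E_\II$.

A slow change of the potential costs the work $\langle dV\rangle$ in both approaches. Since the free energy $-T\Phi$ has the differential $-S\,dT+\langle dV\rangle$, the heats $dE-\langle dV\rangle$ are
\begin{equation}
\delta Q_\II=T\,dS,\qquad \delta Q_\I=T\,dS-dD .
\label{heat}
\end{equation}
Relations of this type appear in Refs.~\cite{HB08,HSAL11}.

\subsection{Separated wells}

Suppose that the system moves in wells that do not communicate, so that $Z_S=\sum_iZ_i$. Smooth potentials for which this holds to any accuracy are constructed below. Well $i$ has the probability $f_i=Z_i/Z_S$, with $df_i/dT=\beta^2f_i(E_{\II,i}-E_\II)$. Both energies are averages over the wells, and
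\begin{equation}
D=\sum_if_iD_i,\qquad S=\sum_if_i(S_i-\ln f_i).
\label{mix}
\end{equation}
A constant offset $v_i$ of the potential in well $i$ is added to both of its energies. It does not change $D_i$, $S_i$ or the specific heats of the well.

Take $N_1$ copies of well 1 and $N_2$ copies of well 2, with total probabilities $f_1$ and $f_2$. Let $\Delta E=E_{\II,1}-E_{\II,2}$, which the offsets can set to any value, and let $\delta=D_1-D_2$. Then
\begin{subequations}\label{two}
\begin{align}
f_1/f_2&=(N_1/N_2)\exp(S_1-S_2-\beta\Delta E),\\
C_\I&=f_1C_{\I,1}+f_2C_{\I,2}+\beta^2f_1f_2\,\Delta E\,(\Delta E-\delta),\\
C_\II&=f_1C_{\II,1}+f_2C_{\II,2}+\beta^2f_1f_2\,(\Delta E)^2 .
\end{align}
\end{subequations}
Heating moves population to the well with the larger $E_\II$. For $0<\Delta E<\delta$, this is the well with the smaller $E_\I$. The two-spin example of Ref.~\cite{XO26} rests on a similar inversion.

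If any number of copies is available, we can choose $\Delta E=\delta/2$ and bring $f_1$ arbitrarily close to $1/2$. In that case
\begin{equation}
\inf C_\I\le\tfrac12(C_{\I,1}+C_{\I,2})-\beta^2\delta^2/16 .
\label{copies}
\end{equation}

\section{Analysis of the two approaches for an arbitrary bath}

\subsection{Model system}

We consider distinguishable particles, with $N_S$ system coordinates $X$ and finitely many bath coordinates $x$:
\begin{equation}
H_S=\sum_{i}\frac{P_i^2}{2M_i}+V(X),\qquad H_R=\sum_j\frac{p_j^2}{2m_j}+W(X,x).
\end{equation}
The $x_j$ range over the real line or over a box. We assume that $W\ge0$ is continuously differentiable and that
\begin{equation}
W+|X|^2\ge c_1|x|^2-c_2,\qquad |\nabla_XW|\le c_2(1+W).
\label{W}
\end{equation}
Here and below, $c_1$ and $c_2$ are positive constants that may change from line to line. The Hamiltonian $H_B$ has the same form as $H_R$, with a potential independent of $X$. Harmonic baths are included, as are confined baths with smooth bounded pair potentials.

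A potential $V$ is called admissible if it is smooth, satisfies $V\ge c_1|X|^2-c_2$, and has first and second derivatives of at most polynomial growth. The symbol $\inf_V$ refers to admissible potentials, with the temperature, masses and bath fixed.

It will be convenient to use flat wells with hard walls, supported on balls $\mathcal B_i$ with disjoint closures. These are limits of the admissible potentials
\begin{equation}
V_L=\sum_iv_i\chi_i+LG,\qquad L\to\infty .
\end{equation}
The $\chi_i$ are smooth, have disjoint compact supports, and equal one on $\mathcal B_i$. The smooth function $G\ge0$ vanishes exactly on the closed balls and is quadratic at large distances.

In this limit $Z_S$ converges to $\sum_iZ_i$, together with all derivatives in $a$, $b$ and $v_i$. Classically this follows by dominated convergence. Quantum mechanically, the eigenvalues increase to those of the Dirichlet problem by monotone convergence of quadratic forms \cite{Kato}. This gives convergence of the traces for real parameters.

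For complex parameters with $\mathrm{Re}\,a,\mathrm{Re}\,b>0$, the operator $A=aH_S+bH_R$ is sectorial, and $e^{-A}$ is holomorphic in the parameters \cite{Kato}. The norm of $e^{-A}$ on the $l$th antisymmetric tensor power is at most $e^{-s_l}$, where $s_l$ is the sum of the $l$ lowest eigenvalues of $\mathrm{Re}\,A$. By majorization \cite{Simon}, the trace norm of $e^{-A}$ is therefore at most $\Tr\,e^{-\mathrm{Re}A}$. The traces are thus holomorphic and locally bounded uniformly in $L$, and Vitali's theorem gives convergence of the derivatives.

\subsection{Classical mechanics}\label{sec:classical}

Let $z(X,\beta)$ be the partition function of $H_R$ at fixed $X$, divided by that of the isolated bath. The excess energy and excess specific heat of the bath are $u(X)=-\partial_\beta\ln z$ and $c_B(X)=\partial_Tu$. Both are continuous in $X$. The distribution of $X$ is proportional to $ze^{-\beta V}$. Differentiating $E_\I=N_ST/2+\langle V\rangle$ and $D=\langle u\rangle$, we obtain
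\begin{subequations}\label{cl}
\begin{align}
C_\I&=N_S/2+\beta^2\left[\Var(V+u/2)-\Var(u)/4\right],\\
C_\II&=N_S/2+\beta^2\Var(V+u)+\langle c_B\rangle .
\end{align}
\end{subequations}
It follows that
\begin{equation}
\inf_VC_\I=\frac{N_S}{2}-\frac{\beta^2}{16}\Bigl(\sup_Xu-\inf_Xu\Bigr)^2,\qquad
\inf_VC_\II=\frac{N_S}{2}+\inf_Xc_B .
\label{clinf}
\end{equation}
Indeed, the right-hand sides are lower bounds, because a variance is at most one quarter of the squared range. The second value is approached by one shrinking well. The first is approached by two shrinking wells at points $X^{(1)}$ and $X^{(2)}$, with offsets $v_i=-u(X^{(i)})/2$ and with volumes chosen to give $f_1=f_2$.

The same wells decide when the approaches agree. Suppose that $C_\I=C_\II$ for all $V$ and $T$. A single shrinking well gives $c_B=0$. Two shrinking wells with $f_1=f_2$ and arbitrary offsets then show that $u$ is independent of $X$. Thus $u$ is a constant $u_0$, which means that
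\begin{equation}
z(X,\beta)=z_0(X)\,e^{-\beta u_0}.
\label{athermal}
\end{equation}
By Eq.~(\ref{cl}), this condition is also sufficient.

Nonlinearity of the coupling is therefore not the criterion. The nonlinear example of Ref.~\cite{GT}, with the interaction $\xi_j/(X-x_j)^2$, has $z=\exp(-\beta\sum_j\omega_j\sqrt{2m_j\xi_j})$. This is of the form (\ref{athermal}), so its two specific heats coincide.

For the dumbbell of Ref.~\cite{GT}, the harmonic bath induces the potential $u=M\Omega_\Delta^2(X_1-X_2)^2/2$, and $c_B=0$. For any $\Omega_\Delta\ne0$ and any temperature, Eq.~(\ref{clinf}) gives $\inf_VC_\I=-\infty$ and $\inf_VC_\II=1$. Since $u$ depends only on the bond length, the two wells can be placed in the bond potential.

\subsection{Quantum mechanics}\label{sec:quantum}

If $W$ is independent of $X$, approach I is the ordinary thermodynamics of the isolated system, and $C_\I\ge0$. We now assume only that $W$ depends on $X$.

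\subsubsection{Two wells with different values of $D$}

Let $\mathcal E(X)$ be the lowest eigenvalue of $H_R(X)$, the bath Hamiltonian at fixed $X$. For a flat well on a ball $\mathcal B$, let $\Psi$ be the ground state of $H$ and put $r(\mathcal B)=\langle\Psi|H_R|\Psi\rangle$. Let $\psi(X)$ be the ground state of $H_S$ alone in this well, with energy $E_0$. These ground states are nondegenerate and positive. We show that there are two disjoint balls with different $r$.

First let $\mathcal B$ shrink to a point $X_0$. Equation (\ref{W}) implies
\[
1+H_R(X)\le e^{c_2|X-X'|}\,[1+H_R(X')].
\]
Use as a trial state the product of $\psi$ and the ground state of $H_R(X_0)$. Since $\langle\Psi|H_S|\Psi\rangle\ge E_0$, this gives $r\le\mathcal E(X_0)+o(1)$. Also $r\ge\inf_{\mathcal B}\mathcal E$. Hence $r\to\mathcal E(X_0)$. If $\mathcal E$ is not constant, two small balls have the required property.

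If $\mathcal E$ is constant, choose a ball in which $W$ depends on $X$, and suppose that $r=\mathcal E$. Then $H_R\Psi=\mathcal E\Psi$, so $\Psi$ is also an eigenfunction of $H_S$. Being positive, it belongs to the eigenvalue $E_0$, and thus $\Psi=\psi(X)\varphi(x)$ with $\varphi>0$. But $H_R(X)\varphi=\mathcal E\varphi$ then makes $W$ independent of $X$ in the ball, a contradiction. Hence $r>\mathcal E$ for this ball, while a small ball elsewhere has $r$ arbitrarily close to $\mathcal E$.

We label the two balls so that $\delta_*=r(\mathcal B_1)-r(\mathcal B_2)>0$. The function $\delta(T)=D_1-D_2$ is analytic and tends to $\delta_*$ as $T\to0$. Its zeros therefore form a discrete set.

\subsubsection{Specific heat}

Each well has a discrete spectrum and a nondegenerate ground state. As $T\to0$, the quantities $S_i$, $C_{\I,i}$ and $C_{\II,i}$ therefore vanish. We use one copy of each well and choose the offset so that $f_1/f_2=1/e$. Then $\beta\Delta E\to1$, and Eq.~(\ref{two}) gives
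\begin{equation}
C_\I=-\frac{e}{(1+e)^2}\,\frac{\delta_*}{T}\,[1+o(1)],\qquad C_\II\to\frac{e}{(1+e)^2}.
\end{equation}
Since $e/(1+e)^2>1/6$, we have
\begin{equation}
\inf_VC_\I\le-\frac{\delta_*}{6T}
\label{unb}
\end{equation}
at all sufficiently low temperatures. If $W$ is invariant under a common translation of all particles, the wells can be copied. Equation (\ref{copies}) then improves the right-hand side to $-\delta_*^2[1+o(1)]/16T^2$.

\subsubsection{Second law}

Fix a temperature with $\delta(T)\neq0$ and add any third well. The offsets $(v_1,v_2)$ are coordinates on the open triangle of probabilities $(f_1,f_2,f_3)$. By Eq.~(\ref{mix}), $D$ is a nonconstant affine function on this triangle and $S$ is strictly concave. Thus $S$ is not constant along a level line of $D$, and the Jacobian $\partial(S,D)/\partial(v_1,v_2)$ is nonzero at some point. It remains nonzero for the smooth potential $V_L$ with large $L$.

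Near this point, $(T,S,D)$ are coordinates of the equilibrium states. Equation (\ref{heat}) gives
\begin{equation}
\delta Q_\I\wedge d(\delta Q_\I)=-\,dD\wedge dT\wedge dS\ne0 .
\end{equation}
Hence no choice of entropy and effective temperature can represent $\delta Q_\I$.

The failure can be displayed by a cycle. Traverse a small loop in the $(S,T)$ plane with $\oint T\,dS=\mathcal A>0$, and let $D$ follow $dD=T\,dS$. Then $\delta Q_\I=0$ along the whole path. The path ends at the initial $T$ and $S$, with $D$ raised by $\mathcal A$. Now return to the initial state at constant $T$ and $S$. According to approach I, the system has absorbed the heat $\mathcal A$ at a single temperature and converted all of it into work.

This contradicts Kelvin's principle. The fault lies in the definition of heat, since $T\,dS$ does not vanish on the first part of the cycle.

\section{A quantum Brownian particle in an arbitrary potential}\label{sec:brown}

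\subsection{Model and bounds}

We take one system coordinate and the harmonic bath
\begin{equation}
H_R=\sum_j\left[\frac{p_j^2}{2m_j}+\frac{\kappa_j}{2}(x_j-X)^2\right],\qquad \kappa_j=m_j\omega_j^2 .
\end{equation}
The bath enters only through $g(\omega)=\sum_j\kappa_j\delta(\omega-\omega_j)$, or equivalently through
\begin{equation}
k(\nu)=M\nu\hat\gamma(\nu)=\int_0^\infty g(\omega)\frac{\nu^2}{\nu^2+\omega^2}\,d\omega .
\end{equation}
We pass to a continuum in which $g$ is positive, nonincreasing and continuously differentiable on $[0,\infty)$, with
\begin{equation}
\int_0^\infty g\,d\omega<\infty,\qquad \int_0^\infty(1+\omega)\frac{g'^2}{g}\,d\omega<\infty .
\label{g}
\end{equation}
This covers Ohmic damping with a Drude, exponential or Gaussian cutoff. An integration by parts gives
\begin{equation}
\tilde k(\nu)\equiv k-\nu k'=\int_0^\infty[-\omega g'(\omega)]\frac{\nu^2}{\nu^2+\omega^2}\,d\omega ,
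\label{kt}
\end{equation}
so that $0<\tilde k\le k\le\int g\,d\omega$ for $\nu>0$. With $\nu_n=2\pi nT$, we define
\begin{equation}
\lambda_n=\frac{\tilde k(\nu_n)}{M\nu_n^2+k(\nu_n)},\qquad \Lambda=\sum_{n\ge1}\lambda_n,\qquad
\Gamma=\frac{\beta}{32M}\int_0^\infty\frac{\omega g'^2}{g}\coth\frac{\beta\omega}{2}\,d\omega .
\end{equation}
The quantity $T\Lambda$ is the value of $D$ for the free particle \cite{HIT08}.

We shall prove that, whenever $\Lambda\ge4$,
\begin{equation}
-\frac{\Lambda^2}{16}-\frac{\Lambda^{3/2}}{4}-\frac{3\Lambda}{2}-\Gamma
\;\le\;\inf_VC_\I\;\le\;1-\frac{\Lambda^2}{16}.
\label{bounds}
\end{equation}
As $T\to0$, the Riemann sum $T\Lambda$ converges to $D_*>0$, and $\Gamma=O(\beta)$ by Eq.~(\ref{g}). Thus Eq.~(\ref{bounds}) implies Eq.~(\ref{main}).

Finally, write $\hat\gamma(\nu)=\gamma\,\phi(\nu/\omega_c)$ with $\phi(0)=1$ and $\phi(\infty)=0$. Monotone convergence gives $D_*\to\gamma/2\pi$ as $\omega_c\to\infty$, whatever the shape of the cutoff.

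\subsection{Path integral}

Integrating out the bath gives the standard formula \cite{Weiss}
\begin{equation}
Z_S(a,b)=\sqrt{\frac{M}{2\pi a}}\int dX_0\;\mathbb E\exp\Bigl[-a\int_0^1V(X(\tau))\,d\tau-\sum_{n\ge1}b\,k\Bigl(\frac{2\pi n}{b}\Bigr)|X_n|^2\Bigr].
\label{FK}
\end{equation}
Here $X(\tau)=X_0+\sqrt{a/M}\,\xi(\tau)$, where $\xi$ is a Brownian bridge on $[0,1]$ with its mean subtracted. The symbol $\mathbb E$ is the average over $\xi$, and $X_n=\int_0^1X(\tau)e^{-2\pi in\tau}d\tau$. Equation (\ref{FK}) also defines the continuum limit.

For admissible $V$, the integrand and its first two derivatives are bounded by $e^{-c_1X_0^2}$ times a polynomial in $|X_0|$ and $\|\xi\|_\infty$. We may therefore differentiate under the integral. We may also pass from finite baths to the continuum, provided the coefficients of $|X_n|^2$ and their derivatives converge and stay uniformly bounded. This holds for Riemann sums of the integrals over $\omega$.

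Averages of path functionals below refer to the positive weight in Eq.~(\ref{FK}) at $a=b=\beta$. Differentiation with respect to $b$ gives
\begin{equation}
\beta D=\langle q\rangle,\qquad q=\beta\sum_{n\ge1}\tilde k(\nu_n)|X_n|^2\ge0 .
\label{q}
\end{equation}

\subsection{Upper bound}

For a harmonic well of frequency $\Omega$, Eq.~(\ref{q}) becomes
\begin{equation}
D_\Omega(T)=T\sum_{n\ge1}\frac{\tilde k(\nu_n)}{M\nu_n^2+M\Omega^2+k(\nu_n)} .
\label{DO}
\end{equation}
This decreases strictly from $T\Lambda$ at $\Omega=0$ to zero at $\Omega=\infty$.

Such a well has $0\le C_\I\le1$. To see this, take a finite bath and expand $\sqrt M X$ in normal modes, with coefficients $\alpha_l$ and frequencies $\Omega_l$. Mode $l$ contributes its thermal energy to $E_\I$ with the weight $\alpha_l^2(1+\Omega^2/\Omega_l^2)/2$. Orthogonality gives $\sum_l\alpha_l^2=1$, and the static susceptibility gives $\sum_l\alpha_l^2/\Omega_l^2=1/\Omega^2$. The weights thus sum to one, and $C_\I$ is an average of oscillator specific heats.

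Any finite collection of harmonic wells $V_i$, offsets included, can be joined into the admissible potential
\begin{equation}
V_R(X)=-\ln\sum_i\exp[-V_i(X-iR)],
\end{equation}
in some fixed unit of energy. Uniformly in $R$, we have $V_R'^2+|V_R''|\le c_2(1+|V_R|)$ and $V_R\ge c_1\min_i(X-iR)^2-c_2$.

Divide the integral over $X_0$ in Eq.~(\ref{FK}) according to the nearest center $iR$. In the $i$th part, the integrand and its first two derivatives are bounded by
\[
c_2(1+\|\xi\|_\infty)^4\exp\bigl[-c_1(|X_0-iR|-c_2\|\xi\|_\infty)_+^2\bigr],
\]
where $y_+=\max(y,0)$. Moreover, $V_R(X+iR)$ converges locally to $V_i(X)$ with two derivatives. By dominated convergence, $Z_S\to\sum_iZ_i$ with two derivatives as $R\to\infty$.

Equation (\ref{copies}) therefore applies to copies of two harmonic wells. Letting $\Omega_1\to0$ and $\Omega_2\to\infty$ gives $\beta\delta\to\Lambda$, which proves the upper bound in Eq.~(\ref{bounds}).

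\subsection{Lower bound}

\subsubsection{Reduction to the variance of $q$}

The mixed derivative in Eq.~(\ref{CI}) cannot be estimated directly through the variance of $H_R$, which diverges in the continuum limit. We avoid this by replacing the change of $b$ with a change of the coupling constants at fixed $H_B$.

Take a finite bath, fix $b=\beta$, and put $w_j=-\omega_jg'(\omega_j)/2g(\omega_j)$. Replace $x_j-X$ in $H_R$ by $x_j-(1+tw_j)X$, and denote the resulting $\ln Z_S$ by $\Phi(a,t)$. The replacement multiplies $\kappa_j$ by $(1+tw_j)^2$ in the kernel $k$. By Eq.~(\ref{kt}), the term linear in $t$ in the exponent of Eq.~(\ref{FK}) is $-tq$, with $\tilde k$ replaced by its Riemann sum. The term quadratic in $t$ is nonpositive. At $t=0$ we thus have
\begin{equation}
\Phi_t=-\langle q\rangle\quad\text{for every }a,\qquad \Phi_{tt}\le\Var(q).
\label{tder}
\end{equation}
In the continuum limit $\Phi_t$ becomes $b\Phi_b$, so that $a^2\Phi_{aa}+a\Phi_{at}$ becomes $C_\I$.

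The change of coordinates $x_j\to x_j+tw_jX$ moves the new coupling into the kinetic energy, as in Ref.~\cite{FLO88}. Up to a constant, $\Phi(a,t)=\ln\Tr\,e^{-\mathcal H}$ with
\begin{equation}
\mathcal H=a\left[\frac{(P-t\Pi)^2}{2M}+V(X)\right]+\beta H_R,\qquad \Pi=\sum_jw_jp_j .
\end{equation}
Let $\mathcal H_0=\beta H$. The Peierls--Bogoliubov inequality states that
\[
\ln\Tr\,e^{-\mathcal H}\ge\ln\Tr\,e^{-\mathcal H_0}-\langle\mathcal H-\mathcal H_0\rangle,
\]
with equality at $a=\beta$, $t=0$. At this point the first derivatives of the two sides agree, which gives $\Phi_t=\beta\langle P\Pi\rangle/M$. Comparing the second derivatives along the line $a=\beta(1+\sigma)$, $t=\sigma/2$, we find
\begin{equation}
a^2\Phi_{aa}+a\Phi_{at}+\tfrac14\Phi_{tt}\ge\Phi_t-\frac{\beta}{4M}\langle\Pi^2\rangle .
\label{PB}
\end{equation}

It remains to bound $\langle\Pi^2\rangle$. The operator $e^{is\Pi}$ translates the bath coordinates. For a given path $X$, the bath trace with this insertion is a Gaussian integral whose exponent is real and jointly quadratic in $s$ and $X$. Hence
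\[
\langle e^{is\Pi}\rangle=e^{-s^2\langle\Pi^2\rangle_B/2}\,\langle e^{s\ell[X]}\rangle
\]
with a real linear functional $\ell$. Two derivatives at $s=0$ give
\begin{equation}
\langle\Pi^2\rangle=\langle\Pi^2\rangle_B-\langle\ell^2\rangle\le\sum_j\frac{\kappa_jw_j^2}{2\omega_j}\coth\frac{\beta\omega_j}{2}.
\end{equation}
The sum converges to $4M\Gamma/\beta$ in the continuum limit. Inserting this and Eq.~(\ref{tder}) into Eq.~(\ref{PB}), and then taking the limit, we obtain for every admissible $V$
\begin{equation}
C_\I\ge-\tfrac14\Var(q)-\langle q\rangle-\Gamma .
\label{red}
\end{equation}

\subsubsection{Comparison with the free particle}

We bound the moments of $q$ by Gaussian domination, a method introduced for lattice models \cite{FSS76,DLS78}.

Replace $V(X(\tau))$ in Eq.~(\ref{FK}) by $V(X(\tau)+h(\tau))$. For a finite bath and piecewise constant $h$, the result is $Z_B^{-1}\Tr\prod_l\exp(-\beta\tau_lH_l)$ with $\sum_l\tau_l=1$. Each $H_l$ is obtained from $H$ by translating all particles, and has the same spectrum. By H\"older's inequality for traces \cite{Simon}, the result is at most $Z_S$. Fatou's lemma extends this bound to continuous $h$ and to the continuum bath.

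Now let $h$ be a real trigonometric polynomial with Fourier coefficients $h_n$, and shift the path by $-h$. The Gaussian part of the weight is proportional to $\exp(-\sum_nA_n|X_n|^2)$, with $A_n=\beta[M\nu_n^2+k(\nu_n)]$. The bound becomes
\begin{equation}
\Bigl\langle\exp\Bigl(2\,\mathrm{Re}\sum_{n\ge1}A_n\bar h_nX_n\Bigr)\Bigr\rangle\le\exp\Bigl(\sum_{n\ge1}A_n|h_n|^2\Bigr).
\end{equation}
Put $h_n=(\theta\lambda_n/A_n)^{1/2}\zeta_n$ for finitely many $n$, where the $\zeta_n$ are independent standard complex Gaussian variables. Averaging over them and then including all $n$, we get
\begin{equation}
\langle e^{\theta q}\rangle\le\prod_{n\ge1}(1-\theta\lambda_n)^{-1},\qquad 0\le\theta<1 .
\label{mgf}
\end{equation}
The right-hand side is the free-particle value and does not involve $V$.

The first order in $\theta$ gives $\langle q\rangle\le\Lambda$. For the variance, put $y=q-\Lambda$ and $\theta=\Lambda^{-1/2}\le1/2$. We have $\lambda_n\le1$, and $-\ln(1-s)\le s+s^2$ for $0\le s\le1/2$. Equation (\ref{mgf}) therefore gives $\langle e^{\theta y}\rangle\le e$. The inequalities $y_+\le e^{\theta y}/(e\theta)$ and $y_+^2\le4e^{\theta y}/(e\theta)^2$ then yield $\langle y_+\rangle\le\Lambda^{1/2}$ and $\langle y_+^2\rangle\le2\Lambda$.

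Because $q\ge0$, we have $qy\le\Lambda y_++y_+^2$. Thus
\begin{equation}
\Var(q)\le\langle(q-\Lambda/2)^2\rangle=\frac{\Lambda^2}{4}+\langle qy\rangle\le\frac{\Lambda^2}{4}+\Lambda^{3/2}+2\Lambda .
\end{equation}
Substitution into Eq.~(\ref{red}) gives the lower bound in Eq.~(\ref{bounds}) and completes the proof.

We have also shown that $0<D\le T\Lambda$ for every admissible potential at every temperature. Since $T\Lambda\to0$ as $T\to\infty$, the difference $D$ cannot be constant in $T$. The two specific heats are therefore different functions of temperature for each individual potential.

\subsection{A two-state molecule}

The potentials used so far depend on the temperature at which $C_\I$ is evaluated. A fixed system can also be anomalous. Let the particle have two internal states, with harmonic potentials of frequencies $\Omega_1<\Omega_2$, and let it be coupled through $X$ to a Drude bath. Then $Z_S=Z_1+Z_2$ exactly.

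For each damped oscillator it is known \cite{HI06,HIT08} that $C_{\I,i}\to0$, $S_i\to0$ and $C_{\II,i}=\pi\gamma T/3\Omega_i^2+O(T^3)$ as $T\to0$. Choose the offsets so that the ground-state energies $E_{\II,i}(0)$ are equal. Then $f_1\to1/2$ and $\beta^2\Delta E\to(\pi\gamma/6)(\Omega_1^{-2}-\Omega_2^{-2})$. Equation (\ref{two}) gives $C_\II=O(T)$, whereas
\begin{equation}
\lim_{T\to0}C_\I=-\frac{\pi\gamma}{24}\left(\frac{1}{\Omega_1^2}-\frac{1}{\Omega_2^2}\right)\bigl[D_{\Omega_1}(0)-D_{\Omega_2}(0)\bigr]<0 .
\end{equation}
The sign follows from Eq.~(\ref{DO}). Approach I thus violates the third law for any damping strength. The limit can be made arbitrarily negative by lowering $\Omega_1$.

\section{Discussion and Conclusions}

The good behavior of approach I in Refs.~\cite{HI06,HIT08,HCSH18} rests on the harmonic form of the models. There $C_\I$ is a positive combination of the specific heats of normal modes. With a general potential, temperature can transfer population between wells in which the bath stores different amounts of energy. The transfer is governed by $E_\II$, and approach I records it with a different energy.

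For quantum particles this mechanism is always available. Even if the bath energy is the same for every fixed position of the system, the zero-point motion of the system excites the bath by an amount that depends on the well. This is why Eq.~(\ref{unb}) holds for every interaction, whereas the classical formula (\ref{clinf}) has no negative term for a single particle in a homogeneous bath.

For Ohmic damping, Eq.~(\ref{bounds}) shows that no potential does worse, to leading order, than a combination of very soft and very stiff wells. With a large cutoff, the limiting law is
\begin{equation}
\inf_VC_\I\simeq-k_B\left(\frac{\hbar\gamma}{8\pi k_BT}\right)^2,\qquad k_BT\ll\hbar\gamma .
\end{equation}
Raising the cutoff removes the difference between the specific heats of the free particle \cite{HIT08}. It does not remove this anomaly, because a well can be stiffer than any finite cutoff.

The sharp constant has been established for the baths of Sec.~\ref{sec:brown}. For the general baths of Sec.~\ref{sec:quantum} we have proved the divergence but not its optimal coefficient. We also do not claim that $C_\II$ is always positive. It is a difference of two specific heats and can be negative \cite{IHT09}, although its heat always satisfies $\delta Q_\II=T\,dS$.

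The average $\langle H_S\rangle$ remains a well-defined observable of the system. As an internal energy, however, it fails the tests of stability and of the second law for every nonzero quantum coupling, and it can fail the third law. The preference for approach I expressed in Ref.~\cite{GT} therefore cannot be maintained for general potentials.

\begin{thebibliography}{99}
\bibitem{FLO85} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. Lett. \textbf{55}, 2273 (1985).
\bibitem{HI06} P. H\"anggi and G.-L. Ingold, Acta Phys. Pol. B \textbf{37}, 1537 (2006).
\bibitem{HIT08} P. H\"anggi, G.-L. Ingold, and P. Talkner, New J. Phys. \textbf{10}, 115008 (2008).
\bibitem{GT} M. F. Gelin and M. Thoss, Phys. Rev. E \textbf{79}, 051121 (2009).
\bibitem{Sei16} U. Seifert, Phys. Rev. Lett. \textbf{116}, 020601 (2016).
\bibitem{TH20} P. Talkner and P. H\"anggi, Rev. Mod. Phys. \textbf{92}, 041002 (2020).
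\bibitem{IHT09} G.-L. Ingold, P. H\"anggi, and P. Talkner, Phys. Rev. E \textbf{79}, 061105 (2009).
\bibitem{HCSH18} J.-T. Hsiang, C. H. Chou, Y. Suba\c{s}\i, and B. L. Hu, Phys. Rev. E \textbf{97}, 012135 (2018).
\bibitem{XO26} J. Xuereb and A. de Oliveira Junior, arXiv:2608.21508 (2026).
\bibitem{NA02} Th. M. Nieuwenhuizen and A. E. Allahverdyan, Phys. Rev. E \textbf{66}, 036102 (2002).
\bibitem{HB08} C. H\"orhammer and H. B\"uttner, J. Stat. Phys. \textbf{133}, 1161 (2008).
\bibitem{HSAL11} S. Hilt, S. Shabbir, J. Anders, and E. Lutz, Phys. Rev. E \textbf{83}, 030102(R) (2011).
\bibitem{EOG15} M. Esposito, M. A. Ochoa, and M. Galperin, Phys. Rev. B \textbf{92}, 235440 (2015).
\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed. (Springer, Berlin, 1980), Chaps. VII--IX.
\bibitem{Simon} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).
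\bibitem{Weiss} U. Weiss, \emph{Quantum Dissipative Systems}, 4th ed. (World Scientific, Singapore, 2012).
\bibitem{FLO88} G. W. Ford, J. T. Lewis, and R. F. O'Connell, Phys. Rev. A \textbf{37}, 4419 (1988).
\bibitem{FSS76} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{DLS78} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978).
\end{thebibliography}

\end{document}
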